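\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[A superhomogeneous Brunn-Minkowski inequality]{A superhomogeneous Brunn-Minkowski inequality\\ for Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Brunn-Minkowski inequality for the sharp Sobolev constant
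\[
S_q(K)=\inf\left\{\frac{|Du|(\R^N)}{\|u\|_q}: u\in BV(\R^N)\setminus\{0\},\ u=0\text{ outside }K\right\}
\]
of a convex body $K$, in every dimension and for all $1<q<N/(N-1)$, without any symmetry or smoothness assumption. We also determine the equality cases and classify the extremals. The proof rests on a Minkowski type inequality for convex bodies of bounded mean curvature, obtained by mass transport from a potential built on the circumscribed balls.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

A classical theorem of Brascamp and Lieb \cite{BL} says that the first Dirichlet eigenvalue of the Laplacian, raised to the power $-1/2$, is superadditive with respect to the Minkowski sum of convex bodies. This eigenvalue belongs to the family of sharp Sobolev constants
\[
S_{p,q}(K)=\inf\left\{\int |Du|^p\, dx: u\in C^\infty_c({\rm int}\, K),\ \|u\|_q=1\right\},
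\]
where $K\subseteq\R^N$ is a convex body and $q$ is subcritical. Since $S_{p,q}$ is homogeneous of degree $-\gamma$, with $\gamma=p-N+Np/q>0$, the corresponding Brunn-Minkowski inequality reads
\begin{equation}\label{bmpq}
S_{p,q}(K_0+K_1)^{-1/\gamma}\ge S_{p,q}(K_0)^{-1/\gamma}+S_{p,q}(K_1)^{-1/\gamma}.
\end{equation}
It has been established for many pairs with $q\le p$, see \cite{Bor, Col, CCS}. In the {\em superhomogeneous} range $q>p$ its validity is an open problem, closely tied to the question of Kawohl \cite{Kaw} and Dancer \cite{Dan} on uniqueness for the Lane-Emden equation in convex domains.

Three difficulties appear as soon as $q>p$, and all of them are present for $p=1$.
\begin{enumerate}
\item {\em Loss of hidden convexity}. For $q\le p$ the energy is a convex function of $u^q$, a fact which is equivalent to a Picone inequality (see \cite{BF}). For $q>p$ this is false, and a positive critical point has no evident reason to be a minimiser.
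\item {\em Lack of a competitor}. The usual proofs of \eqref{bmpq} test the quotient of $K_0+K_1$ with a Minkowski combination of two extremals. When $p=1$ extremals are characteristic functions, and Minkowski sums behave badly with respect to perimeter: even the ratio between volume and perimeter fails to be superadditive for $N\ge3$, see \cite{FGM}.
\item {\em Neutral translations}. For $p=1<q$, an extremal in a long rectangle can slide along it (see \cite{PS}). Thus no strict convexity argument is possible, and any lower bound has to be sharp on all these translates simultaneously.
\end{enumerate}

\subsection{Main results}

We solve the problem for $p=1$, in all dimensions and in the whole superhomogeneous subcritical range. We write $S_q=S_{1,q}$ and call {\em extremal} any non-trivial $u\in BV(\R^N)$, vanishing outside $K$, such that $|Du|(\R^N)=S_q(K)\,\|u\|_q$. Perimeter is denoted by $P$. By mean curvature we mean the sum of the principal curvatures; for non-smooth bodies, see Definition \ref{defH}.

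\begin{theorem}\label{Mth}
Let $N\ge 2$, $1<q<N/(N-1)$ and $\gamma=1-N+N/q$.
\begin{enumerate}
\item For all convex bodies $K_0, K_1\subseteq\R^N$,
\begin{equation}\label{bm}
S_q(K_0+K_1)^{-1/\gamma}\ge S_q(K_0)^{-1/\gamma}+S_q(K_1)^{-1/\gamma}.
\end{equation}
\item Each convex body $K$ contains a convex body $C_K$ such that the extremals for $S_q(K)$ are exactly the functions $c\,\chi_{C_K+x}$, with $c\ne0$ and $C_K+x\subseteq K$.
\item Equality holds in \eqref{bm} if and only if $C_{K_0}$ and $C_{K_1}$ are homothetic and $C_{K_0+K_1}$ is a translate of their sum.
\item $C_K=K$ if and only if $K$ has mean curvature at most $P(K)/(q\,|K|)$.
\end{enumerate}
\end{theorem}

\begin{remark}
A few comments on the scope of the statement.
\begin{itemize}
\item The range of $q$ cannot be enlarged from above. At $q=N/(N-1)$ one has $\gamma=0$, the constant does not depend on $K$, and balls of any radius are extremal.
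\item Assertion (2) says in particular that all extremal sets have the same volume. Since volume is not prescribed, this excludes a tie between sets living at two different scales. The translations cannot be removed, by the example of the rectangle.
\item Homothety of $K_0$ and $K_1$ themselves is not necessary for equality: two sufficiently long parallel rectangles give equality, whatever their lengths. It is necessary when both bodies satisfy the condition in (4).
\item We do not settle \eqref{bmpq} for $1<p<q$. Our argument uses both $p=1$ and the Euclidean structure of the perimeter.
\end{itemize}
\end{remark}

The main tool is an inequality comparing a convex body with an arbitrary set of the same volume. Given a convex body $C$ and $\lambda\in\R$, we set, for any non-empty compact convex $L$,
\begin{equation}\label{defM}
\M_{C,\lambda}(L)=\frac{d}{dt}\Big|_{t=0^+}\big(\lambda\,|C+t\,L|-P(C+t\,L)\big).
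\end{equation}

\begin{theorem}\label{Mth2}
Let $C\subseteq\R^N$, $N\ge2$, be a convex body with mean curvature at most $\lambda$, and let $\M=\M_{C,\lambda}$. Let $E$ be a set of finite perimeter contained in a convex body $L$, with $|E|=|C|$. Then
\begin{equation}\label{mink}
P(E)-P(C)\ge (2\,\theta-1)\,\M(C)-\theta^2\,\M(L)\qquad\forall\,\theta>0.
\end{equation}
If equality holds for $\theta=1$, then $E$ is a translate of $C$, up to a null set.
\end{theorem}

\begin{remark}
Inequality \eqref{mink} connects two classical ones.
\begin{itemize}
\item If $C$ is the unit ball and $\lambda=N-1$, then $\M\equiv0$ and \eqref{mink} is the isoperimetric inequality.
\item Taking $E=L$ and $\theta=1$, dividing by $\lambda$ and letting $\lambda\to\infty$, we obtain Minkowski's first inequality for $C$ and $L$.
\item The free parameter $\theta$ is what allows us to compare sets of different volumes in Theorem \ref{Mth}. A further consequence of \eqref{mink}, a Brunn-Minkowski inequality for the least perimeter at given volume, is Theorem \ref{thprofile}.
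\end{itemize}
\end{remark}

\subsection{Related results and motivations}

Inequality \eqref{bmpq} is due to \cite{BL} for $p=q=2$, to Borell \cite{Bor} for $p=2$, $q=1$, to Colesanti \cite{Col} for $p=2$, $1\le q<2$, and to Colesanti, Cuoghi and Salani \cite{CCS} for $p>1$ and $q\in\{1,p\}$. The case $p=q=1$ of the Cheeger constant follows by letting $p\downarrow1$, thanks to \cite{KF}; related inequalities for Cheeger sets are in \cite{GPS}. We are not aware of any earlier proof of \eqref{bmpq} for a pair $p<q<\infty$ in dimension $N\ge3$.

Concerning uniqueness for $q>p=2$, Lin \cite{Lin} treated extremals in convex planar domains. Very recently all positive solutions have been shown to be unique in the plane \cite{CLPZZ, BCDT}, while the conjecture is open for $N\ge3$. A perturbative result for $q$ close to $p>2$ is in \cite{BrL}.

For $p=q=1$, the Cheeger set of a convex body is convex and unique \cite{CCN, AC}. The analogue of assertion (4) goes back to Giusti \cite{Giu} in the plane and to Alter, Caselles and Chambolle \cite{ACC} in general. These results exploit the fact that a Cheeger set minimises $P(E)-\lambda\,|E|$ among subsets of $K$, a problem with a convex relaxation. The case $q>1$ has been studied under the name of generalised Cheeger problem, see \cite{FMP1, PS}. An extremal set $C$ is then stationary for the same functional with $\lambda=P(C)/(q\,|C|)$, but it is not a minimiser, as the empty set does better. In the plane one can resort to the explicit description of least perimeter subsets by Stredulinsky and Ziemer \cite{SZ}. No such description is available in higher dimension, where the results of \cite{SZ, Ros} need additional geometric assumptions on $K$.

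\subsection{Outline of the proof}

Instead of building a competitor in $K=K_0+K_1$, we bound $S_q(K_0)$ and $S_q(K_1)$ from below in terms of a set $C$ which is optimal among the {\em convex} subsets of $K$. Cutting small pieces off $C$ shows that its mean curvature is at most $\lambda=P(C)/(q\,|C|)$. By Theorem \ref{Mth2}, a multiple of the Minkowski linear functional $\M_{C,\lambda}$ then lies above $S_q^{-1/\gamma}$ and touches it at $K$. This gives \eqref{bm}.

To prove Theorem \ref{Mth2}, we let $\Psi(y)=\sqrt{1+|y|^2}$ and consider
\begin{equation}\label{defPhi}
\Phi(y)=\min\big\{a\cdot y+r\,\Psi(y): C\subseteq a+r\,\Ball\big\},
\end{equation}
where $\Ball$ is the closed unit ball. Although defined as a minimum, $\Phi$ turns out to be convex, with gradient image filling $C$. Its key property is that the curvature bound propagates from $\partial C$ to the interior: the $N-1$ largest eigenvalues of $(D^2\Phi)^{-1}D^2\Psi$ add up to at most $\lambda$.

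We then transport the measure $\det D^2\Phi\,dy$ onto $E$ by the gradient of a convex function $F$. As in Gromov's proof of the isoperimetric inequality (see \cite{FMP2}), $P(E)$ controls an integral involving $(D^2F)^{-1}$. On the other hand, writing mixed volumes as integrals of mixed discriminants as in \cite{Gro, ADM}, we find that $\M(L)$ controls an integral involving $D^2F$. The eigenvalue bound is exactly what is needed to estimate the sum of the two integrands pointwise.

\subsection{Structure of the paper}
Section \ref{Spre} recalls the facts on convex bodies and convex functions that we use. In Section \ref{Sreg} we prove the curvature bound for convex minimisers. Section \ref{Spot} is devoted to the function $\Phi$. Section \ref{Smain} contains the proofs of Theorems \ref{Mth2} and \ref{Mth}.

\section{Preliminaries}\label{Spre}

\subsection{Notations}
We always assume $N\ge2$. A convex body is a compact convex subset of $\R^N$ with non-empty interior, and convergence of convex bodies is in the Hausdorff sense. We set $\Sph=\partial\Ball$ and denote by $h_L(y)=\max_{x\in L}x\cdot y$ the support function of $L$. Symmetric matrices are identified with quadratic forms, and we write $A[w]=A\,w\cdot w$. The Lebesgue measure of $E$ is $|E|$, and $P(E;\Gamma)$ is its perimeter in $\Gamma$.

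We refer to \cite{Sch} for the following facts. For a convex body $C$ and a compact convex $L$, the volume $|C+s\,\Ball+t\,L|$ is a polynomial in $s,t\ge0$ whose coefficients are multiples of mixed volumes, hence continuous in $C$ and $L$. Its $s$-derivative at $s=0$ is $P(C+t\,L)$. The functional $\M=\M_{C,\lambda}$ in \eqref{defM} is translation invariant, positively homogeneous and Minkowski additive. Moreover
\begin{equation}\label{MC}
\M(C)=N\,\lambda\,|C|-(N-1)\,P(C)
\end{equation}
and, for any convex body $K$ and $C_t=(1-t)\,C+t\,K$,
\begin{equation}\label{MK}
\frac{d}{dt}\Big|_{t=0^+}\big(\lambda\,|C_t|-P(C_t)\big)=\M(K)-\M(C).
\end{equation}

By a standard approximation, the infimum defining $S_q(K)$ does not change if it is taken over $BV$ functions vanishing outside $K$. It can further be restricted to sets:
\begin{equation}\label{sets}
S_q(K)=\inf\left\{\frac{P(E)}{|E|^{1/q}}: E\subseteq K,\ |E|>0\right\}.
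\end{equation}
Indeed, if $S$ denotes the right hand side, the coarea formula and Minkowski's integral inequality give
\begin{equation}\label{coarea}
|Du|(\R^N)=\int_0^\infty P(\{u>t\})+P(\{u<-t\})\,dt\ge S\,\big(\|u_+\|_q+\|u_-\|_q\big)\ge S\,\|u\|_q.
\end{equation}

\subsection{Convex functions}
By Alexandrov's theorem, a convex $F:\R^N\to\R$ has a second order Taylor expansion at a.\,e.\,point, and $D^2F$ will always denote this pointwise Hessian. The distributional Hessian is a measure with values in the non-negative matrices, whose absolutely continuous part has density $D^2F$. The first and second derivatives of the standard mollifications of $F$ converge a.\,e.\,to $DF$ and $D^2F$.

If $F$ is also Lipschitz, we let $Q_F$ be the closure of the domain of its Legendre transform $F^*$. This is a compact convex set, and
\[
h_{Q_F}(y)=\lim_{t\to\infty}\frac{F(t\,y)}{t}.
\]
In particular $Q_{F+G}=Q_F+Q_G$, and $Q_\Psi=\Ball$. The next identity is well known.

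\begin{lemma}\label{lmass}
If $F\in C^{1,1}_{\rm loc}(\R^N)$ is convex and Lipschitz, then $\int\det D^2F\,dy=|Q_F|$.
\end{lemma}

\begin{proof}
The preimage of a point $x$ under $DF$ is $\partial F^*(x)$. It is empty for $x\notin Q_F$ and is a single point for a.\,e.\,$x\in Q_F$. The area formula gives the claim.
\end{proof}

We use the Brenier-McCann theorem in the following form; see \cite{McC1} for the existence, which needs no moment condition, and \cite[Section 4 and Appendix A]{McC2} for the rest.

\begin{proposition}\label{pbrenier}
Let $\rho\in L^1(\R^N)$ be positive a.\,e.\,and let $E$ be a bounded measurable set with $|E|=\int\rho\,dy$. There is a convex $F:\R^N\to\R$ such that $DF$ pushes $\rho\,dy$ forward to $\chi_E\,dx$. For a.\,e.\,$y$ one has $\det D^2F(y)=\rho(y)$, and $F^*$ is twice differentiable at $x=DF(y)$, with $DF^*(x)=y$ and $D^2F^*(x)=(D^2F(y))^{-1}$.
\end{proposition}

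\subsection{Bodies of bounded mean curvature}
Let $C$ be a convex body. By homogeneity, $h_C$ is twice differentiable at a.\,e.\,$\nu\in\Sph$, and there $D^2h_C(\nu)\,\nu=0$. We denote by $R_C(\nu)$ the restriction of $D^2h_C(\nu)$ to $\nu^\perp$. We call $C$ {\em regular} if $h_C$ is smooth away from the origin and $R_C>0$ everywhere. In this case $\partial C$ is smooth, and $R_C(\nu)^{-1}$ is its second fundamental form at the point with outer normal $\nu$.

\begin{defn}\label{defH}
A convex body $C$ has {\em mean curvature at most $\lambda$} if, for a.\,e.\,$\nu\in\Sph$, $R_C(\nu)$ is positive definite and $\tr R_C(\nu)^{-1}\le\lambda$.
\end{defn}

\begin{lemma}\label{lapprox}
Let $C$ have mean curvature at most $\lambda$. Then $C$ is a limit of regular bodies with mean curvature at most $\lambda$. Moreover, $\M_{C,\lambda}$ is non-decreasing with respect to inclusion.
\end{lemma}

\begin{proof}
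Let $\eta_k$ be smooth probability densities on $SO(N)$ concentrating at the identity, and define $C_k$ by
\[
h_{C_k}(y)=\int_{SO(N)}h_C(g\,y)\,\eta_k(g)\,dg.
\]
These support functions converge to $h_C$ uniformly on $\Sph$. They are smooth away from the origin, since $SO(N)$ acts transitively on $\Sph$. As the singular part of the Hessian of $h_C$ is non-negative,
\[
R_{C_k}(\nu)\ge\int_{SO(N)}g^{T}R_C(g\,\nu)\,g\ \eta_k(g)\,dg\qquad\text{for a.\,e.\,$\nu\in\Sph$}.
\]
The map $R\mapsto\tr R^{-1}$ is convex and non-increasing on positive definite matrices. Hence $\tr R_{C_k}^{-1}\le\lambda$ and $R_{C_k}\ge I/\lambda$ a.\,e., and thus everywhere by continuity.

If $H_k$ is the mean curvature of $\partial C_k$, the first variation formulas for volume and perimeter read
\[
\M_{C_k,\lambda}(L)=\int_{\partial C_k}(\lambda-H_k)\,h_L(\nu)\,d\mathcal H^{N-1}.
\]
This is non-decreasing in $L$, and so is its limit as $k\to\infty$.
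\end{proof}

\section{Regularity}\label{Sreg}

A minimiser in the class of convex bodies cannot be freely perturbed, but it can always be intersected with another convex set. Cuts by half-spaces are used in \cite{LP} to obtain $C^{1,1}$ regularity. Since we need the sharp constant, we cut with ellipsoids instead.

\begin{lemma}\label{lcut}
Let $C$ be a convex body and $\lambda\in\R$. Suppose that
\begin{equation}\label{inner}
P(C)-P(C_k)\le(\lambda+o(1))\,\big(|C|-|C_k|\big)
\end{equation}
for every sequence of convex bodies $C_k\subseteq C$ converging to $C$. Then $C$ has mean curvature at most $\lambda$.
\end{lemma}

\begin{proof}
Let $h_C$ be twice differentiable at $\nu_0\in\Sph$ and set $R=R_C(\nu_0)\ge0$. The point $x_0=Dh_C(\nu_0)$ is the only $x\in C$ with $x\cdot\nu_0=h_C(\nu_0)$. Given $\delta>0$, choose an ellipsoid $G$ having outer normal $\nu_0$ at $x_0\in\partial G$ and such that $R_G(\nu_0)=R+\delta\,I$. By Taylor expansion, there is a closed spherical cap $U$ centred at $\nu_0$ such that $h_G>h_C$ on $U\setminus\{\nu_0\}$. The convex function
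\[
f(x)=\max_{\nu\in U}\big(x\cdot\nu-h_G(\nu)\big)
\]
therefore vanishes at $x_0$ and is negative on $C\setminus\{x_0\}$. Near $x_0$ it coincides with the signed distance from $\partial G$. Hence it is smooth there, with $|Df|=1$ and $\Delta f(x_0)=\tr(R+\delta\,I)^{-1}$.

For small $t>0$ the sets $C_t=C\cap\{f\le-t\}$ are convex bodies with $|C\setminus C_t|>0$. As $t\downarrow0$, the sets $C\cap\{f\ge-t\}$ shrink to $x_0$ and $C_t\to C$. Fix a smooth vector field $\xi$ with $|\xi|\le1$ and $\xi=Df$ near $x_0$. For small $t$, the outer normal of $C_t$ equals $\xi$ on $\partial C_t\setminus\partial C$, and equals the outer normal of $C$ a.\,e.\,on $\partial C_t\cap\partial C$. Thus
\[
\int_{\partial C_t}(1-\xi\cdot\nu)\,d\mathcal H^{N-1}\le\int_{\partial C}(1-\xi\cdot\nu)\,d\mathcal H^{N-1},
\]
and the divergence theorem gives
\[
P(C)-P(C_t)\ge\int_{C\setminus C_t}\Delta f\,dx=\big(\tr(R+\delta\,I)^{-1}+o(1)\big)\,|C\setminus C_t|.
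\]
By \eqref{inner}, $\tr(R+\delta\,I)^{-1}\le\lambda$. We conclude by letting $\delta\downarrow0$.
\end{proof}

\begin{corollary}\label{cstat}
Let $K$ be a convex body and $1<q<N/(N-1)$. There is a convex body $C$ minimising $P(C)/|C|^{1/q}$ among the convex bodies contained in $K$. For $\lambda=P(C)/(q\,|C|)$, any such $C$ has mean curvature at most $\lambda$ and satisfies $\M_{C,\lambda}(K)=\M_{C,\lambda}(C)$.
\end{corollary}

\begin{proof}
By the isoperimetric inequality and $q<N/(N-1)$, volumes are bounded away from zero along a minimising sequence. Blaschke's selection theorem then provides a minimiser $C$. The inequality $P(C_k)\ge P(C)\,(|C_k|/|C|)^{1/q}$ implies \eqref{inner}, so Lemma \ref{lcut} applies. Comparing $C$ with $(1-t)\,C+t\,K\subseteq K$ and using \eqref{MK}, we get $\M_{C,\lambda}(K)\le\M_{C,\lambda}(C)$. The opposite inequality follows from Lemma \ref{lapprox}.
\end{proof}

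\section{Circumscribed balls}\label{Spot}

We now study the function $\Phi$ in \eqref{defPhi}. Note that
\[
D\Psi(y)=\frac{y}{\Psi(y)}=:z,\qquad |z|<1,\qquad D^2\Psi(y)=\frac{I-z\otimes z}{\Psi(y)}.
\]
At each $y$ we use the Hilbert norm
\begin{equation}\label{norm}
\|w\|^2=\Psi(y)\,D^2\Psi(y)[w]=|w|^2-(z\cdot w)^2.
\end{equation}
For a positive definite $A$, let $\mathcal P_y(A)$ be the sum of the $N-1$ largest eigenvalues of $A^{-1}D^2\Psi(y)$. If $\hat A$ is the operator representing the form $\Psi(y)\,A$ with respect to \eqref{norm}, then
\[
\mathcal P_y(A)=\max_\Pi\ \tr\big(\Pi\,\hat A^{-1}\big),
\]
where $\Pi$ ranges over the projections of rank $N-1$ which are orthogonal for \eqref{norm}. It follows that $\mathcal P_y$ is convex and non-increasing. Moreover $\mathcal P_y(A)\le\lambda$ forces $A\ge D^2\Psi(y)/\lambda$, so that $\{A>0:\mathcal P_y(A)\le\lambda\}$ is a closed convex set of matrices.

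In the next proof, second order information is transferred from the contact points to an envelope, in the spirit of Alvarez, Lasry and Lions \cite{ALL}.

\begin{proposition}\label{ppot}
Let $C$ have mean curvature at most $\lambda$. Then $\Phi$ is convex, Lipschitz and of class $C^{1,1}_{\rm loc}$. Furthermore $Q_\Phi=C$ and
\begin{equation}\label{trunc}
D^2\Phi(y)>0,\qquad\mathcal P_y(D^2\Phi(y))\le\lambda\qquad\text{for a.\,e.\,$y\in\R^N$}.
\end{equation}
\end{proposition}

\begin{proof}
A translation of $C$ adds a linear function to $\Phi$, so we assume $0\in{\rm int}\,C$. Write $h=h_C$, and call $(a,r)$ admissible if $C\subseteq a+r\,\Ball$, that is
\begin{equation}\label{adm}
h(y)\le a\cdot y+r\,|y|\qquad\forall\,y\in\R^N.
\end{equation}

{\em Step 1: upper bounds.}
Let $r_0=\max_{\Sph}h$. Then $h\le\Phi\le r_0\,\Psi$. Admissible pairs satisfy $|a|\le r$, whence
\[
a\cdot y+r\,\Psi(y)\ge r\,(\Psi(y)-|y|)\ge\frac{r}{2\,\Psi(y)}.
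\]
So the minimum in \eqref{defPhi} is attained, and every optimal pair has $r\le2\,r_0\,\Psi(y)^2$. On $\{|y|<\varrho\}$, therefore, $\Phi$ is a minimum of functions whose Hessians are at most $2\,r_0\,(1+\varrho^2)\,I$, and it is semiconcave with this constant.

For $\nu\in\Sph$ and $s\to\infty$, the smallest admissible radius for $a=-s\,\nu$ is $s+h(\nu)+O(1/s)$. Hence the infimum of $a\cdot\nu+r$ over admissible pairs is $h(\nu)$. Together with $\Phi\ge h$, this gives
\begin{equation}\label{rec}
\lim_{t\to\infty}\frac{\Phi(t\,\nu)}{t}=h(\nu).
\end{equation}

In Steps 2--4 we assume that $C$ is regular. We fix $y$ and an optimal pair $(a,r)$ for it.

{\em Step 2: contact directions.}
Let $g(w)=a\cdot w+r\,|w|-h(w)\ge0$. We claim that $z$ lies in the convex hull of the compact set $\Sigma=\{\nu\in\Sph:g(\nu)=0\}$. Otherwise some affine function $w\mapsto b\cdot w+c$ is positive on $\Sigma$ and negative at $z$. Then $(a+t\,b,r+t\,c)$ is admissible for small $t>0$ and gives a smaller value in \eqref{defPhi}, a contradiction. Thus
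\[
z=\sum_{j=1}^m\alpha_j\,\nu_j,\qquad\alpha_j>0,\quad\sum_{j=1}^m\alpha_j=1,
\]
with distinct $\nu_j\in\Sigma$, and $m\ge2$ because $|z|<1$.

Set $y_j=\Psi(y)\,\alpha_j\,\nu_j$, so that $\sum_j y_j=y$ and $\sum_j|y_j|=\Psi(y)$. Let $R_j=R_C(\nu_j)$ and let $\Pi_j$ be the Euclidean projection onto $\nu_j^\perp$. As $g$ attains its minimum at $y_j$,
\begin{equation}\label{D2g}
g(y_j)=0,\qquad Dg(y_j)=0,\qquad 0\le D^2g(y_j)[w]=\frac{(r\,I-R_j)[\Pi_jw]}{\Psi(y)\,\alpha_j}.
\end{equation}
In particular $0<R_j\le r\,I$.

{\em Step 3: lower bounds.}
Let $w, w_1,\dots,w_m\in\R^N$ satisfy
\begin{equation}\label{constr}
\sum_jw_j=w,\qquad\sum_j\nu_j\cdot w_j=z\cdot w.
\end{equation}
The map $(v_1,\dots,v_m)\mapsto(\sum_jv_j,\sum_j|v_j|)\in\R^{N+1}$ is a submersion at $(y_1,\dots,y_m)$, since $\nu_1\ne\nu_2$. By \eqref{constr} there are smooth curves $y_j(t)$ with $y_j(0)=y_j$, $y_j'(0)=w_j$ and
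\[
\sum_jy_j(t)=y+t\,w,\qquad\sum_j|y_j(t)|=\Psi(y+t\,w)
\]
for small $|t|$. We sum \eqref{adm} over the points $y_j(t)$, for a pair which is optimal at $y+t\,w$, and obtain
\[
\Phi(y+t\,w)\ge\sum_jh(y_j(t))=a\cdot(y+t\,w)+r\,\Psi(y+t\,w)-\sum_jg(y_j(t)).
\]
By \eqref{norm} and \eqref{D2g}, the right hand side equals
\begin{equation}\label{expand}
\Phi(y)+t\,(a+r\,z)\cdot w+\frac{t^2}{2\,\Psi(y)}\Big(r\,\|w\|^2-\sum_j\frac{(r\,I-R_j)[\Pi_jw_j]}{\alpha_j}\Big)+o(t^2).
\end{equation}

We now choose the $w_j$. Let $U$ be the span of the vectors $\nu_j-z$, and $d=\dim U\ge1$. Let $W$ be the Euclidean orthogonal complement of $U$, and let $W'$ be the orthogonal complement of $W$ with respect to \eqref{norm}. Split $w=b+w'$ with $b\in W$ and $w'\in W'$. Since $b\cdot\nu_j=b\cdot z$, we have
\begin{equation}\label{isom}
|\Pi_jb|^2=|b|^2-(b\cdot z)^2=\|b\|^2\qquad\text{for all $j$}.
\end{equation}
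The condition $w'\in W'$ means that $w'-(z\cdot w')\,z\in U$. As $z=\sum_j\alpha_j\,\nu_j$, we can therefore write $w'=\sum_jc_j\,\nu_j$ with $\sum_jc_j=z\cdot w'$. The vectors
\[
w_j=\alpha_j\,b+c_j\,\nu_j
\]
then satisfy \eqref{constr}, and $\Pi_jw_j=\alpha_j\,\Pi_jb$. Inserting them in \eqref{expand} and using \eqref{isom}, we find
\begin{equation}\label{lower}
\Phi(y+t\,w)\ge\Phi(y)+t\,(a+r\,z)\cdot w+\frac{t^2}{2}\,A[w]+o(t^2),
\end{equation}
where $A$ is the positive definite form given by
\begin{equation}\label{defA}
\Psi(y)\,A[w]=r\,\|w'\|^2+\sum_j\alpha_j\,R_j[\Pi_jb].
\end{equation}

An expansion of this kind holds at every $y$ and for every $w$. Hence the restriction of $\Phi$ to a line, minus an affine function, has no local maximum, which shows that $\Phi$ is convex. Being locally semiconcave as well, $\Phi$ belongs to $C^{1,1}_{\rm loc}$. By \eqref{lower}, $D^2\Phi(y)\ge A$ whenever $\Phi$ is twice differentiable at $y$.

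{\em Step 4: the eigenvalues.}
As $\mathcal P_y$ is non-increasing, it suffices to prove that $\mathcal P_y(A)\le\lambda$. Let $b_1,\dots,b_{N-d}$ be a basis of $W$, orthonormal for \eqref{norm}, which diagonalises the sum in \eqref{defA}. The eigenvalues of $\hat A$ are $r$, repeated $d$ times, and
\[
\rho_i=\sum_j\alpha_j\,R_j[\Pi_jb_i]\le r,\qquad i=1,\dots,N-d.
\]
By \eqref{isom}, for each $j$ the vectors $\Pi_jb_i$ are orthonormal in $\nu_j^\perp$. The Cauchy-Schwarz inequality thus gives $1/\rho_i\le\sum_j\alpha_j\,R_j^{-1}[\Pi_jb_i]$. These vectors can be completed to an orthonormal basis of $\nu_j^\perp$ by adding $d-1$ more, and $R_j^{-1}\ge I/r$. Therefore
\[
\mathcal P_y(A)=\frac{d-1}{r}+\sum_i\frac1{\rho_i}\le\sum_j\alpha_j\Big(\frac{d-1}{r}+\sum_iR_j^{-1}[\Pi_jb_i]\Big)\le\sum_j\alpha_j\,\tr R_j^{-1}\le\lambda.
\]

{\em Step 5: general bodies.}
Let $C_k\to C$ be given by Lemma \ref{lapprox} and let $\Phi_k$ be the corresponding functions. From \eqref{defPhi} we get $|\Phi_k-\Phi|\le\Psi\,\max_{\Sph}|h_{C_k}-h|$, so $\Phi$ is convex. By Step 1 the Hessians $D^2\Phi_k$ are locally uniformly bounded. Hence $\Phi\in C^{1,1}_{\rm loc}$ and $D^2\Phi_k\rightharpoonup D^2\Phi$ in $L^2_{\rm loc}$. For each $y$, condition \eqref{trunc} defines a closed convex set of matrices, so it passes to the limit by Mazur's lemma. Finally, $\Phi$ is Lipschitz because it is convex with linear growth, and $Q_\Phi=C$ by \eqref{rec}.
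\end{proof}

Under the assumptions of Proposition \ref{ppot}, we set $d\beta=\det D^2\Phi\,dy$. For a convex function $F$ we define, almost everywhere,
\[
X_F=(D^2\Phi)^{-1/2}\,D^2F\,(D^2\Phi)^{-1/2}\ge0.
\]
We also let
\begin{equation}\label{defT}
B=X_\Psi>0,\qquad\eps=\tr B-\lambda,\qquad T=B-\eps\,I.
\end{equation}
The smallest eigenvalue of $T$ is $\lambda-\mathcal P_y(D^2\Phi)$, so that \eqref{trunc} says precisely that $T\ge0$ a.\,e..

\begin{corollary}\label{cmixed}
Let $\M=\M_{C,\lambda}$. For every convex Lipschitz $F\in C^{1,1}_{\rm loc}(\R^N)$,
\[
\beta(\R^N)=|C|,\qquad\int\tr B\,d\beta=P(C),\qquad\int\tr(T\,X_F)\,d\beta=\M(Q_F).
\]
In particular, $\int\tr T\,d\beta=\M(C)$.
\end{corollary}

\begin{proof}
Lemma \ref{lmass}, applied to $\Phi+s\,\Psi+t\,F$, gives
\[
\int\det(I+s\,B+t\,X_F)\,d\beta=|C+s\,\Ball+t\,Q_F|\qquad\forall\,s,t\ge0.
\]
Both the integrand and the right hand side are polynomials in $(s,t)$, and we may compare their coefficients. Those of $1$ and $s$ give the first two identities. Those of $t$ and $s\,t$ give
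\[
\M(Q_F)=\int\lambda\,\tr X_F-\big(\tr B\,\tr X_F-\tr(B\,X_F)\big)\,d\beta=\int\tr(T\,X_F)\,d\beta.
\]
The last assertion corresponds to $F=\Phi$.
\end{proof}

\section{Main results}\label{Smain}

We begin with the pointwise estimate. No sign is required on $\eps$.

\begin{lemma}\label{lpoint}
Let $B$ and $X$ be positive definite with $\det X=1$, and let $\eps\in\R$ be such that $T=B-\eps\,I\ge0$. Then
\begin{equation}\label{point}
\tr(B\,X^{-1})+\theta^2\,\tr(T\,X)\ge\tr B+(2\,\theta-1)\,\tr T\qquad\forall\,\theta>0.
\end{equation}
If equality holds for $\theta=1$, then $X=I$.
\end{lemma}

\begin{proof}
Let $Y=X^{-1}+\theta^2X-2\,\theta\,I=(X^{-1/2}-\theta\,X^{1/2})^2\ge0$. The difference between the two sides of \eqref{point} can be written in either of the forms
\[
\tr(T\,Y)+\eps\,(\tr X^{-1}-N)=\tr(B\,Y)-\eps\,\big(\theta^2\,(\tr X-N)+N\,(\theta-1)^2\big).
\]
By the arithmetic-geometric mean inequality, $\tr X$ and $\tr X^{-1}$ are at least $N$, with equality only for $X=I$. The first form then proves both claims when $\eps>0$. When $\eps\le0$ we use the second one, noting that $\tr(B\,Y)=0$ forces $Y=0$.
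\end{proof}

\begin{proof}[Proof of Theorem \ref{Mth2}]
We keep the notation of \eqref{defT}. Since $\beta(\R^N)=|E|$, Proposition \ref{pbrenier} applies with $\rho=\det D^2\Phi$. Let $F$ be the resulting function and set $X=X_F$, so that $\det X=1$ a.\,e.. As $DF\in E\subseteq L$ a.\,e., $F$ is Lipschitz and $Q_F\subseteq L$. Moreover, up to a null set, $E$ is contained in $\Omega={\rm int}\,Q_F$.

The mollifications $F_\delta$ of $F$ are smooth, convex and Lipschitz, with $Q_{F_\delta}=Q_F$. Since $T\ge0$, Fatou's lemma, Corollary \ref{cmixed} and the monotonicity of $\M$ give
\begin{equation}\label{est1}
\int\tr(T\,X)\,d\beta\le\liminf_{\delta\downarrow0}\int\tr(T\,X_{F_\delta})\,d\beta=\M(Q_F)\le\M(L).
\end{equation}

Next we claim that for every compact $\Gamma_0\subseteq\Omega$ there is $c>0$ such that
\begin{equation}\label{est2}
\int\tr(B\,X^{-1})\,d\beta\le P(E)-c\,P(E;\Gamma_0).
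\end{equation}
Let $\Gamma$ be compact with $\Gamma_0\subseteq\Gamma\subseteq\Omega$. The function $F^*$ is locally Lipschitz in $\Omega$. Hence, for $k$ large, it coincides in a neighbourhood of $\Gamma$ with
\[
\varphi(x)=\max_{|y|\le k}\big(x\cdot y-F(y)\big),
\]
which is convex and finite on the whole of $\R^N$. Let $\varphi_\delta$ be the mollifications of $\varphi$ and set $\xi_\delta=D\Psi(D\varphi_\delta)$. These are smooth vector fields with
\[
|\xi_\delta|<1,\qquad{\rm div}\,\xi_\delta=\tr\big(D^2\Psi(D\varphi_\delta)\,D^2\varphi_\delta\big)\ge0.
\]
For small $\delta$ we also have $|\xi_\delta|\le1-c$ on $\Gamma_0$, where $c>0$ depends only on the Lipschitz constant of $F^*$ near $\Gamma_0$. By the Gauss-Green formula,
\[
\int_{E\cap\Gamma}{\rm div}\,\xi_\delta\,dx\le\int_E{\rm div}\,\xi_\delta\,dx\le P(E)-c\,P(E;\Gamma_0).
\]
We let $\delta\downarrow0$, using Fatou's lemma, and then let $\Gamma$ increase to $\Omega$, to get
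\[
\int_E\tr\big(D^2\Psi(DF^*)\,D^2F^*\big)\,dx\le P(E)-c\,P(E;\Gamma_0).
\]
By Proposition \ref{pbrenier}, the left hand side equals
\[
\int\tr\big(D^2\Psi\,(D^2F)^{-1}\big)\,d\beta=\int\tr(B\,X^{-1})\,d\beta,
\]
and \eqref{est2} follows.

Combining \eqref{est1}, \eqref{est2}, Lemma \ref{lpoint} and Corollary \ref{cmixed}, we obtain
\[
P(E)+\theta^2\,\M(L)\ge\int\tr B+(2\,\theta-1)\,\tr T\,d\beta=P(C)+(2\,\theta-1)\,\M(C),
\]
which is \eqref{mink}.

Suppose that equality holds for $\theta=1$. Then \eqref{est2} forces $P(E;\Omega)=0$. As $\Omega$ is connected and $|E|>0$, this means that $E=Q_F$ up to a null set. Furthermore, Lemma \ref{lpoint} gives $D^2F=D^2\Phi$ a.\,e.. Since $\Phi\in C^{1,1}_{\rm loc}$, the distributional Hessian of $F-\Phi$ is the singular part of that of $F$, so $F-\Phi$ is convex. Therefore $Q_F=C+Q_{F-\Phi}$ contains a translate of $C$. The two bodies have the same volume, hence they coincide.
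\end{proof}

\begin{proof}[Proof of Theorem \ref{Mth}]
Note that $0<\gamma<1$. Let $C$ be any convex body with mean curvature at most $\lambda=P(C)/(q\,|C|)$, and let $\M=\M_{C,\lambda}$. By \eqref{MC},
\[
\M(C)=\gamma\,P(C)>0.
\]
For a convex body $L$ we set $\ell(L)=\M(L)/\M(C)$. This number is positive by Lemma \ref{lapprox}, because $L$ contains a homothetic copy of $C$.

Let $E\subseteq L$ have finite perimeter and volume $|E|=\sigma^N|C|$, with $\sigma>0$. We apply Theorem \ref{Mth2} to $E/\sigma\subseteq L/\sigma$ with $\theta=\sigma/\ell(L)$. Since $\M(L/\sigma)=\M(C)/\theta$, we get
\[
\sigma^{1-N}P(E)\ge P(C)+(\theta-1)\,\M(C)=(1-\gamma+\gamma\,\theta)\,P(C)\ge\theta^\gamma\,P(C),
\]
the last inequality being strict unless $\theta=1$. As $N-1+\gamma=N/q$, this amounts to
\begin{equation}\label{support}
\frac{P(E)}{|E|^{1/q}}\ge\ell(L)^{-\gamma}\,\frac{P(C)}{|C|^{1/q}}\qquad\text{for all $E\subseteq L$ with $|E|>0$}.
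\end{equation}
If equality holds, then $\theta=1$ and, by Theorem \ref{Mth2}, $E$ is a translate of $\ell(L)\,C$.

We first prove assertion (2). Given $K$, let $C=C_K$ be provided by Corollary \ref{cstat}, so that $\ell(K)=1$. By \eqref{support} with $L=K$, the infimum in \eqref{sets} is attained exactly by the translates of $C_K$ contained in $K$. If $u$ is an extremal, equality holds throughout \eqref{coarea}. Since $q>1$, $u$ has constant sign, say $u\ge0$. Moreover, for a.\,e.\,$t>0$ the set $\{u>t\}$ is either null or a translate of $C_K$. These sets are nested, so the non-null ones, having equal volume, coincide. Thus $u$ has the stated form, and the converse is clear.

To prove assertion (1), let $K=K_0+K_1$, $C=C_K$ and $\ell_i=\ell(K_i)$. The additivity of $\M$ gives $\ell_0+\ell_1=\ell(K)=1$, while \eqref{support} gives
\begin{equation}\label{each}
S_q(K_i)^{-1/\gamma}\le\ell_i\,S_q(K)^{-1/\gamma},\qquad i=0,1.
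\end{equation}
Summing, we obtain \eqref{bm}.

If equality holds in \eqref{bm}, it holds in \eqref{each} for both indices. Then $C_{K_i}$ attains equality in \eqref{support} with $L=K_i$, and is a translate of $\ell_i\,C_K$. This is the condition in assertion (3). Conversely, that condition means that $C_{K_i}$ is a translate of $t_i\,C_K$ for some $t_i>0$ with $t_0+t_1=1$. By scaling, $S_q(K_i)^{-1/\gamma}=t_i\,S_q(K)^{-1/\gamma}$, and \eqref{bm} is an equality.

Finally, the curvature bound in assertion (4) is necessary by Corollary \ref{cstat}. It is sufficient by \eqref{support} with $C=L=K$.
\end{proof}

We close with the counterpart of \eqref{bm} at prescribed volume. For a convex body $K$ and $0<\varrho\le|K|^{1/N}$, let
\[
\mathcal I(K,\varrho)=\varrho^{2-N}\,\inf\big\{P(E):E\subseteq K,\ |E|=\varrho^N\big\}.
\]
This function is homogeneous of degree one in the pair $(K,\varrho)$.

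\begin{theorem}\label{thprofile}
For all convex bodies $K_0,K_1\subseteq\R^N$ and $0<\varrho_i\le|K_i|^{1/N}$,
\[
\mathcal I(K_0+K_1,\varrho_0+\varrho_1)\le\mathcal I(K_0,\varrho_0)+\mathcal I(K_1,\varrho_1).
\]
\end{theorem}

\begin{proof}
By scaling we assume $\varrho_0+\varrho_1=1$. Let $K=K_0+K_1$, so that $|K|\ge1$ by the classical Brunn-Minkowski inequality.

Suppose first that $|K|>1$, and let $C$ minimise the perimeter among convex bodies of unit volume contained in $K$. Denote by $v'$ and $p'$ the derivatives at $t=0$ of the volume and of the perimeter of $(1-t)\,C+t\,K$. Minkowski's first inequality gives $v'\ge N\,(|K|^{1/N}-1)>0$. Set $\lambda=p'/v'$ and $\M=\M_{C,\lambda}$, so that $\M(K)=\M(C)$ by \eqref{MK}.

Let $C_k\subseteq C$ be convex bodies converging to $C$. By the continuity of mixed volumes, for large $k$ the body $(1-t_k)\,C_k+t_k\,K$ has unit volume for some
\[
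t_k=\frac{|C|-|C_k|}{v'+o(1)},
\]
and its perimeter is $P(C_k)+t_k\,(p'+o(1))$. The minimality of $C$ then gives \eqref{inner}, so $C$ has mean curvature at most $\lambda$. If $E_i\subseteq K_i$ has finite perimeter and $|E_i|=\varrho_i^N$, Theorem \ref{Mth2} for $E_i/\varrho_i$ and $\theta=1$ yields
\[
\varrho_i^{2-N}P(E_i)\ge\varrho_i\,\big(P(C)+\M(C)\big)-\M(K_i).
\]
Summing over $i$, we get $\mathcal I(K_0,\varrho_0)+\mathcal I(K_1,\varrho_1)\ge P(C)\ge\mathcal I(K,1)$.

If $|K|=1$, we apply this argument to $K_0+\delta\,\Ball$ and $K_1$. As $\delta\downarrow0$, the resulting bodies $C\subseteq K+\delta\,\Ball$ have unit volume and thus converge to $K$. Their perimeters converge to $P(K)=\mathcal I(K,1)$, and the claim follows from $\mathcal I(K_0+\delta\,\Ball,\varrho_0)\le\mathcal I(K_0,\varrho_0)$.
\end{proof}

\end{document}
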